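\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\bl}{\blacklozenge}
\newcommand{\wl}{\lozenge}
\newcommand{\LSch}[1]{\mathsf{Sch}^{\log}_{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
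\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oN}{\overline{\mathcal{N}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\isoto}{\xrightarrow{\sim}}

\begin{document}

\title[Reconstruction of fs Log Schemes]{A Short Proof of the Category-theoretic Reconstruction of fs Log Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(S\) be a locally Noetherian fs log scheme. Consider the category of those fs log schemes over \(S\) that satisfy a chosen list of conditions from among reducedness, quasi-compactness, quasi-separatedness, separatedness, and finite type. We give a short proof of Yuji's theorem that equivalences between such categories come from isomorphisms of the bases. The proof uses no earlier reconstruction theorem, even for schemes without log structure. It treats all lists of conditions at once and does not require the base to be normal.
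\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

All schemes below are small with respect to a fixed Grothendieck universe. Let \(S\) be a locally Noetherian fs log scheme, and let
\[\bl\ \subset\ \{\mathrm{red,\ qcpt,\ qsep,\ sep,\ ft}\}.\]
These symbols stand for conditions on an fs log scheme over \(S\): that its underlying scheme be reduced, and that the morphism of schemes underlying its structure morphism be quasi-compact, quasi-separated, separated, or of finite type. Imposing the conditions in \(\bl\) defines a full subcategory
\[\LSch{\bl/S}\]
of the category of fs log schemes over \(S\). The question is whether this abstract category determines \(S\).

For schemes without log structure, the answer is affirmative in the finite type case by Mochizuki \cite{Mzk04}, and for \(\bl=\varnothing\), over any base, by van Dobben de Bruyn \cite{vDdB}. Yuji \cite{Y1} treated subsets of \(\{\mathrm{red,qcpt,qsep,sep}\}\) over a locally Noetherian normal base.

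For log schemes, the finite type case is due to Mochizuki \cite{Mzk04,Mzk15}, and Hoshi and Nakayama \cite{HN} gave a simpler proof by characterizing strict morphisms. Yuji \cite[Theorem A]{Y2} then proved a reconstruction theorem for equivalences \(\LSch{\bl/S}\isoto\LSch{\wl/T}\) in two situations:
\begin{enumerate}[label=(\Alph*)]
\item \(\bl,\wl\subset\{\mathrm{red,qcpt,qsep,sep}\}\), and \(S\) and \(T\) are normal;
\item \(\bl=\wl=\{\ft\}\).
\end{enumerate}
That proof detects log points by means of push-outs of log schemes and Nakayama's theory of quasi-integral monoids. It goes on to detect strict morphisms, and it obtains the underlying schemes from the main theorems of \cite{Y1} and \cite{Mzk04}.

We give a direct proof that needs neither these push-outs, nor quasi-integral monoids, nor the two theorems on schemes. It yields the following statement, which contains both (A) and (B).

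\begin{thmA}[cf. Theorem \ref{main}]\label{A}
Let \(S,T\) be locally Noetherian fs log schemes and \(\bl,\wl\subset\{\mathrm{red,qcpt,qsep,sep,ft}\}\). Suppose that \(S\) is reduced if \(\red\in\bl\), and that \(T\) is reduced if \(\red\in\wl\). Let \(F:\LSch{\bl/S}\isoto\LSch{\wl/T}\) be an equivalence.
\begin{enumerate}
\item There are isomorphisms of log schemes \(X\isoto FX\), functorial in \(X\in\LSch{\bl/S}\).
\item There is exactly one isomorphism of log schemes \(\sigma:S\isoto T\) for which \(F\) is isomorphic to the functor that composes structure morphisms with \(\sigma\).
\end{enumerate}
\end{thmA}

The reducedness hypothesis costs nothing: if \(\red\in\bl\), then replacing \(S\) by \(S_{\red}\) does not change the category. We also recover \cite[Corollary B]{Y2}.

\begin{corA}[cf. Corollary \ref{lists}]
In the situation of Theorem \ref{A}, suppose that \(S\) is nonempty and that \(\bl,\wl\) are subsets of \(\{\mathrm{red,qcpt,qsep,sep}\}\), neither containing both \(\mathrm{qsep}\) and \(\mathrm{sep}\). Then \(S\cong T\) and \(\bl=\wl\).
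\end{corA}

The log structures are controlled by one observation, used twice: power maps produce arithmetic progressions in a finitely generated monoid, and these can point only in certain directions. The argument is arranged as follows.
\begin{itemize}
\item In Section \ref{s1}, the observation shows that the identity section of \emph{every} group object is strict. Since a strict closed immersion is a base change of such a section, it follows at once that \(F\) preserves log points.
\item In Section \ref{s2}, we deduce that \(F\) preserves underlying topological spaces.
\item In Section \ref{s3}, we use the fact that functions extend locally along immersions to show that \(F\bP^1_S\) is locally a retract of an open subset of an affine space. It is therefore a projective line, and this recovers the structure sheaves.
\item In Section \ref{s4}, the second use of the observation shows that \(F\) preserves the logarithmic affine line. This recovers the log structures.
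\end{itemize}

Several ideas are taken from earlier work. Group objects and symmetric algebras are used to detect strictness in \cite[Section 4]{Y2}, where strictness of the identity section is a hypothesis. Immersions are studied as equalizers in \cite{vDdB,Y1}. The progression through points, topology, finite presentation, and properness to \(\bP^1\) is that of \cite{Y1}, and the use of \(\bP^1\) to recover functions goes back to \cite{Mzk04}. The passage from the logarithmic affine line to log structures, and the proof that \(\sigma\) is unique, follow \cite[Section 5]{Y2}. We identify that line by a different argument (cf. Remark \ref{push}).

\section*{Notations and Conventions}

\subsection*{Log Schemes}
Log structures are taken on the \'etale site and are fs in the usual sense \cite{Kato,Ogus}. A log scheme \(X\) has underlying scheme \(\underline X\), underlying space \(|X|\), and log structure \(\alpha:\cM_X\to\cO_X\). We write \(\cM_X\) multiplicatively and \(\oM_X=\cM_X/\cO_X^\times\) additively. Adjectives from scheme theory refer to underlying schemes. A \textbf{log point} is an fs log scheme whose underlying scheme is the spectrum of a field. Subschemes of \(X\), as well as \(\bA^n_X\), \(\bG_{m,X}\), and \(\bP^1_X\), carry the log structure pulled back from \(X\). The coordinate on \(\bA^1\) is \(t\).

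We use the following basic facts about charts and monoids (cf. \cite[Sections 1, 2]{Kato}, \cite[Chapters I--III]{Ogus}).
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} At a geometric point \(x\), the monoid \(\oM_{X,x}\) is sharp and fs. If \(\xi\) is a generization of \(x\), then \(\oM_{X,\xi}\) is the quotient of \(\oM_{X,x}\) by the face \(K\) formed by the classes of germs \(m\) with \(\alpha(m)(\xi)\ne0\). Thus the preimage of \(0\) is \(K\), and the kernel on groupifications is \(K^{\gp}\).
\item\label{L2} For \(f:X\to Y\), the locus where \(\oM_{Y,f(x)}\to\oM_{X,x}\) is bijective is open. It is all of \(X\) if and only if \(f\) is strict.
\item\label{L3} Each stalk of \(\oM^{\gp}\) on an fs fiber product is generated by the pull-backs from the two factors.
\item\label{L4} If \(Q\) is a sharp fs monoid, the homomorphisms \(Q\to\bN\) separate the elements of \(Q^{\gp}\), and one of them is positive on \(Q\setminus\{0\}\).
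\end{enumerate}

\subsection*{Rings and Schemes}
Besides the Nullstellensatz and L\"uroth's theorem, we use three classical results.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A quasi-compact morphism \(X\to Y\) is universally closed if \(\bA^n_X\to\bA^n_Y\) is closed for all \(n\) \cite[Tag 05JX]{Stacks}.
\item\label{S2} A smooth proper \(Y\)-scheme whose geometric fibers are projective lines, equipped with three disjoint sections, is uniquely isomorphic to \((\bP^1_Y;0,1,\infty)\). The \(Y\)-automorphisms of \(\bP^1_Y\) fixing \(\infty\) are the maps \(z\mapsto az+b\) with \(a\) a unit.
\item\label{S3} (Weierstrass preparation.) Let \((A,\mathfrak m)\) be a complete Noetherian local ring. A series in \(A[[t]]\) that is nonzero modulo \(\mathfrak m\) is uniquely the product of a unit and a monic polynomial congruent to a power of \(t\) modulo \(\mathfrak m\) \cite[VII, \S3, no.~8]{Bou}.
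\end{enumerate}

\subsection*{Categories}
From now on \(S,T,\bl,\wl,F\) are as in Theorem \ref{A}, and
\[\cC=\LSch{\bl/S},\qquad \cD=\LSch{\wl/T}.\]
The objects \(S\) and \(T\) are terminal, so we identify \(FS\) with \(T\). We fix a quasi-inverse \(F^{-1}\). By symmetry, whatever is proved for \(\cC\) and \(F\) holds for \(\cD\) and \(F^{-1}\).

Call an fs log scheme over \(S\) \textbf{admissible} if it is reduced in case \(\red\in\bl\), and locally of finite type over \(S\) in case \(\ft\in\bl\). An admissible log scheme lies in \(\cC\) if it is quasi-compact and separated over an object of \(\cC\). As \(S\) is quasi-separated, this applies to all affine admissible log schemes. Gluing over affine open subsets and Yoneda's lemma now give:
\begin{itemize}
\item[\((*)\)] A morphism of admissible log schemes over \(S\) that is bijective on \(W\)-valued points for all \(W\in\cC\) is an isomorphism.
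\end{itemize}
Products and fiber products are taken in \(\cC\) or \(\cD\). By \((*)\), a fiber product that exists in \(\cC\) is the fs fiber product, or its reduction if \(\red\in\bl\). In particular, base change in \(\cC\) preserves strict morphisms and strict immersions. Finite products over \(S\) always exist. Finite coproducts exist and are disjoint unions, so \(F\) preserves emptiness and connectedness.

\section{Group Objects and Log Points}\label{s1}

In this section, we show that \(F\) preserves log points. We begin with a property of arbitrary group objects.

\begin{lem}\label{unit}
Let \(X\in\cC\), and let \(p:G\to X\) be a group object of \(\cC_{/X}\). Then the identity section \(e:X\to G\) is a strict immersion.
\end{lem}

\begin{proof}
Any section is an immersion. Fix a geometric point \(x\) of \(X\), and put \(P=\oM_{X,x}\) and \(Q=\oM_{G,e(x)}\). Since \(e^*p^*=\id\), we may regard \(P\) as a submonoid of \(Q\) and write
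\[Q^{\gp}=P^{\gp}\oplus L,\qquad L=\ker(e^*:Q^{\gp}\to P^{\gp}).\]
By \ref{L2}, it suffices to show that \(Q=P\).

Let \(\mu:G\times_XG\to G\) be the multiplication, and let \(l\in L\). By \ref{L3}, at the point \((e,e)(x)\) we have \(\mu^*l=c+\pr_1^*l_1+\pr_2^*l_2\) for some \(c\in P^{\gp}\) and \(l_1,l_2\in L\). Pulling back along \((\id,ep)\) and \((ep,\id)\) gives \(l=c+l_1=c+l_2\). Hence \(\mu^*l=\pr_1^*l+\pr_2^*l\). The power maps \([n]:G\to G\) therefore satisfy \([n+n']^*l=[n]^*l+[n']^*l\), and so \([n]^*l=nl\) for all \(n\in\bZ\).

Now write \(q\in Q\) as \(m+l\), with \(m=e^*q\in P\) and \(l\in L\). Then
\[m+nl=[n]^*q\in Q\qquad\text{for all }n\in\bZ.\]
For a homomorphism \(\varphi:Q\to\bN\), this gives \(\varphi(m)+n\varphi(l)\ge0\) for all \(n\in\bZ\), whence \(\varphi(l)=0\). By \ref{L4}, \(l=0\).
\end{proof}

\begin{prop}\label{imm}
If \(Z\to X\) is a strict closed immersion in \(\cC\), then \(FZ\to FX\) is a strict immersion.
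\end{prop}

\begin{proof}
Let \(\cI\) be the ideal of \(Z\); it is coherent if \(\ft\in\bl\). Let \(G\) be \(\Spec_X(\Sym\cI)\), or its reduction if \(\red\in\bl\), with the log structure pulled back from \(X\). Then \(G\) and its fiber powers over \(X\) lie in \(\cC\). It is a group object, since it represents the functor \((f:W\to X)\mapsto\Hom(f^*\cI,\cO_W)\) on \(\cC_{/X}\). The inclusion \(\cI\subset\cO_X\) defines a section \(s:X\to G\), and \(Z\to X\) is the base change of the identity section along \(s\). Thus \(FZ\to FX\) is a base change of the identity section of \(FG\), and Lemma \ref{unit} applies.
\end{proof}

\begin{cor}\label{points}
An object \(X\in\cC\) is a log point if and only if \(FX\) is one.
\end{cor}

\begin{proof}
Suppose that \(FX\) is a log point, and let \(Z\subset X\) be a nonempty reduced closed subscheme. Then \(FZ\to FX\) is a strict immersion with nonempty source, hence an isomorphism. So \(Z=X\). A nonempty scheme with this property is reduced and has a single point, so it is the spectrum of a field. The converse follows by symmetry.
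\end{proof}

\section{Underlying Topological Spaces}\label{s2}

In this section, we construct functorial homeomorphisms \(|X|\isoto|FX|\).

Regard a point \(x\) of \(X\in\cC\) as the log point \(\Spec k(x)\), with the log structure pulled back from \(X\). Let \(X_0\subset|X|\) be the subspace of points that lie in \(\cC\). It consists of all points if \(\ft\notin\bl\), and of the points of finite type over \(S\) otherwise. Every nonempty locally closed subset of \(X\) meets \(X_0\): take a closed point of a nonempty affine open part of it. Consequently \(X_0\) and \(|X|\) have the same lattice of open sets.

A morphism in \(\cC\) from a log point to \(X\) factors through its image point \(x\), and \(x\in X_0\) (by the Nullstellensatz, if \(\ft\in\bl\)). Hence two such morphisms have the same image exactly when both factor through a third. By Corollary \ref{points}, we obtain functorial bijections
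\[h:X_0\isoto(FX)_0,\qquad x\mapsto\text{the image of }Fx\to FX.\]
By Proposition \ref{imm}, applied to reduced closed subschemes, \(h\) and \(h^{-1}\) take closed subsets to locally closed subsets.

\begin{prop}\label{top}
Let \(X\in\cC\).
\begin{enumerate}
\item The map \(h\) extends to a homeomorphism \(h:|X|\isoto|FX|\), functorial in \(X\).
\item If \(U\subset X\) is open and lies in \(\cC\), then \(FU\to FX\) is a strict open immersion onto \(h(U)\).
\end{enumerate}
\end{prop}

\begin{proof}
(i) Schemes are sober, so their spaces are determined functorially by their lattices of open sets. By symmetry, it therefore suffices to show that \(Z\subset X_0\) is closed whenever \(h(Z)\) is closed in \((FX)_0\). Suppose instead that some \(x\in X_0\setminus Z\) lies in the closure of \(Z\), and put \(y=h(x)\).

Let \(p:L=\bA^1_X\to X\) be the projection and \(e\) the zero section. Let \(N\subset|FL|\) be the closure of the image of \(Fe\), and put
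\[B=(FL)_0\cap\bigl(N\cup(Fp)^{-1}(h(Z))\bigr),\qquad A=h^{-1}(B).\]
Since \(B\) is closed in \((FL)_0\), the set \(A\) is locally closed in \(L_0\). It contains \(e(x)\) and the closed points of the fibers of \(p\) over \(Z\). As \(p\) is open, the closure of \(A\) contains \(p^{-1}(\overline Z)\), and in particular the fiber \(\bA^1_x\). Hence there is an open neighborhood \(V\) of \(e(x)\) in \(\bA^1_x\) with \(V_0\subset A\). Note that \(V\in\cC\) is connected and that \(V_0\) is infinite.

The morphism \(FV\to FL\) lands in the fiber over \(y\), and it maps \((FV)_0\) injectively into \(B\). Since \(y\notin h(Z)\) and \((FV)_0\) is dense, it lands in \(N_y=N\cap(Fp)^{-1}(y)\). Its image contains the point \(Fe(y)\). This point is open in \(N_y\), because the image of a section is open in its closure. It is also closed in \(N_y\), being a rational point of the fiber. Thus the connected space \(|FV|\) maps to a single point, contradicting injectivity on \((FV)_0\).

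(ii) By (i), \(FU\to FX\) factors through the open subscheme \(h(U)\). For \(W\in\cD\), the \(W\)-valued points of both are the morphisms \(W\to FX\) with image in \(h(U)\). Now apply \((*)\).
\end{proof}

\section{Underlying Schemes}\label{s3}

In this section, we identify \(F\bP^1_S\) and deduce that \(F\) preserves underlying schemes. We first study the group object \(R=F\bA^1_S\).

\begin{lem}\label{strictline}
The morphism \(R\to T\) is strict.
\end{lem}

\begin{proof}
Let \(U\subset R\) be the open locus where it is strict. By Lemma \ref{unit}, \(U\) contains the zero section. The open subset \(U'=h^{-1}(U)\) lies in \(\cC\), as \(\bA^1_S\) is locally Noetherian, and \(U=FU'\). The addition \(U\times U\to R\) is the composite
\[U\times U\hookrightarrow U\times R\xrightarrow{(u,v)\mapsto(u,u+v)}U\times R\xrightarrow{\pr_2}R\]
of an open inclusion, an automorphism, and a base change of \(U\to T\). So it is strict. Since \(U\times U\to T\) is also strict, the addition has image in \(U\).

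Thus \(U'\subset\bA^1_S\) contains the zero section and is closed under addition. Every element of an algebraically closed field is a sum of two elements of any given cofinite subset. Hence \(U'=\bA^1_S\) and \(U=R\).
\end{proof}

\begin{lem}\label{retract}
Every point \(y\in R\) has an open neighborhood that is a retract, over \(T\), of an open subscheme of some \(\bA^n_T\).
\end{lem}

\begin{proof}
Choose an affine open neighborhood \(Y=\Spec B\) of \(y\) lying over an affine open subset \(\Spec A\) of \(T\). Let \(B_i\) run over the finitely generated \(A\)-subalgebras of \(B\), and give \(Y_i=\Spec B_i\) the log structure pulled back from \(T\). By Lemma \ref{strictline}, \(Y=\varprojlim Y_i\) in \(\cD\). Put \(X_i=F^{-1}Y_i\). Then \(X=F^{-1}Y\) is an open subscheme of \(\bA^1_S\), and \(X=\varprojlim X_i\) in \(\cC\).

Each \(Y_i\) is a closed subscheme of some \(\Spec A[t_1,\dots,t_n]\subset\bA^n_T\). By Propositions \ref{imm} and \ref{top}, we get a strict immersion
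\[X_i\to F^{-1}\bA^n_T=(F^{-1}\bA^1_T)^n.\]
In particular, \(X_i\) is strict over \(S\), by Lemma \ref{strictline} for \(F^{-1}\).

Let \(x=h^{-1}(y)\), with images \(x_i\in X_i\). We claim that the germ \(t\in\cO_{X,x}\) comes from some \(\cO_{X_i,x_i}\). If \(\ft\in\wl\), take \(B_i=B\). Otherwise \(R_0=|R|\), so \((\bA^1_S)_0\) contains the generic points of the fibers, and therefore \(\ft\notin\bl\). Put \(C=\varinjlim\cO_{X_i,x_i}\). With the log structures pulled back from \(S\), both \(\Spec C\) and \(\Spec\cO_{X,x}\) lie in \(\cC\). The morphisms \(\Spec C\to X_i\) define \(g:\Spec C\to X\). The composite \(\Spec\cO_{X,x}\to\Spec C\to X\) is the canonical morphism, as one sees by projecting to each \(X_i\). Hence \(g^*t\in C\) maps to \(t\in\cO_{X,x}\), which proves the claim.

Immersions are surjective on local rings, so the germ \(t\) even comes from \(F^{-1}\bA^n_T\). In other words, near \(x\), the inclusion \(X\subset\bA^1_S\) factors through an affine open subscheme of \(F^{-1}\bA^n_T\). Applying \(F\), we find an open neighborhood \(Y'\) of \(y\) whose inclusion in \(R\) factors as \(Y'\to V\xrightarrow{r}R\), with \(V\) open in \(\bA^n_T\). Then \(Y'\) is a retract of \(r^{-1}(Y')\).
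\end{proof}

\begin{prop}\label{P1}
There is a unique isomorphism \(F\bP^1_S\cong\bP^1_T\) over \(T\) that takes the sections \(F(0),F(1),F(\infty)\) to \(0,1,\infty\).
\end{prop}

\begin{proof}
The object \(\Pi=F\bP^1_S\) is covered by two open copies of \(R\), so it is strict over \(T\). Its three sections are disjoint by Proposition \ref{top}. We check the remaining hypotheses of \ref{S2}.

A retract of an open subscheme of \(\bA^n_T\) is formally smooth over \(T\). It is also a subscheme of \(\bA^n_T\), hence locally of finite presentation. So \(\Pi\to T\) is smooth by Lemma \ref{retract}.

By Proposition \ref{top}, \(\Pi\to T\) is quasi-compact, its diagonal has closed image, and \(\Pi\times W\to W\) is closed for every \(W\in\cD\), because the corresponding statements hold for \(\bP^1_S\). As \(\Pi\) is strict over \(T\), these products have the same spaces as the fiber products of schemes. Taking \(W=\bA^n_T\) in \ref{S1} shows that \(\Pi\to T\) is proper.

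The fibers are homeomorphic to projective lines and have rational points, so they are geometrically connected curves. By Lemma \ref{retract}, each geometric fiber is dominated by an open subset of an affine space. It is therefore a projective line, by L\"uroth's theorem.
\end{proof}

Removing sections, we may now identify \(F\bA^1_S=\bA^1_T\) and \(F\bG_{m,S}=\bG_{m,T}\). This gives functorial bijections
\[\theta:\Gamma(X,\cO_X)=\Hom_{\cC}(X,\bA^1_S)\isoto\Hom_{\cD}(FX,\bA^1_T)=\Gamma(FX,\cO_{FX})\]
with \(\theta(0)=0\) and \(\theta(1)=1\).

\begin{prop}\label{schemes}
The maps \(\theta\) are ring isomorphisms. Together with \(h\), they define functorial isomorphisms of schemes \(\underline X\isoto\underline{FX}\). Moreover, \(F\) preserves strict morphisms.
\end{prop}

\begin{proof}
Let \(a,b\in\Gamma(X,\cO_X)\), with \(a\) a unit. The functor \(F\) takes the automorphism \(z\mapsto az+b\) of \(\bP^1_X=\bP^1_S\times X\) to an \(FX\)-automorphism of \(\bP^1_{FX}\) fixing \(\infty\). By \ref{S2}, there are \(a',b'\) such that \(\theta(az+b)=a'\theta(z)+b'\) for all \(z\in\Gamma(X,\cO_X)\). Apply this to the pairs \((a,0)\) and \((-1,1)\), and determine \(a',b'\) by setting \(z=0,1\). We get \(\theta(az)=\theta(a)\theta(z)\) and \(\theta(1-z)=1-\theta(z)\). Since \(a-z=a(1-a^{-1}z)\), the identities
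\[\theta(az)=\theta(a)\theta(z),\qquad\theta(a-z)=\theta(a)-\theta(z)\]
hold whenever \(a\) is a unit. To prove them in general, we may assume by functoriality that \(a,z\) are the coordinates on \(X=\bA^2_S\). Then \(\theta(a),\theta(z)\) are the coordinates on \(FX=\bA^2_T\). The identities hold where \(\theta(a)\) is invertible, hence everywhere.

Applying \(\theta\) to the affine open subsets of \(X\) and using Proposition \ref{top}, we obtain the required isomorphisms of schemes.

Finally, a morphism \(X\to Y\) in \(\cC\) is strict if and only if \(\Hom_Y(W,X)\to\Hom_{\underline Y}(\underline W,\underline X)\) is bijective for all \(W\in\cC_{/Y}\). Indeed, the target is represented by \(\underline X\) with the log structure pulled back from \(Y\). By what we have just proved, \(F\) preserves this condition.
\end{proof}

\section{Log Structures}\label{s4}

In this section, we show that \(F\) preserves the logarithmic affine line, and we prove Theorem \ref{A}.

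Let \(\Lambda_S\in\cC\) be the affine line over \(S\) whose log structure is obtained from that of \(\bA^1_S\) by freely adjoining a section \(\tau\) with \(\alpha(\tau)=t\). It represents \(X\mapsto\Gamma(X,\cM_X)\). Thus it is a monoid object with an action of \(\bG_{m,S}\), and the natural morphism \(\Lambda_S\to\bA^1_S\) represents \(\alpha\).

\begin{lem}\label{rigid}
On \(\Lambda_S^r\), the only section of the log structure with image \(t_1\cdots t_r\) under \(\alpha\) is \(\tau_1\cdots\tau_r\).
\end{lem}

\begin{proof}
A germ at a geometric point \(z\) has the form \(um\prod\tau_i^{d_i}\), where \(u\) is a unit, \(m\) comes from \(S\), and the product runs over the \(i\) with \(t_i(z)=0\). Suppose that its image is \(t_1\cdots t_r\). Restriction to the fiber through \(z\) shows that \(m\) is a unit and that each \(d_i\) is \(1\). The germ is then a unit times \(\tau_1\cdots\tau_r\), and this unit is \(1\) because \(t_1\cdots t_r\) is not a zero divisor.
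\end{proof}

\begin{lem}\label{compare}
There is a morphism \(\Lambda_T\to F\Lambda_S\) over \(\bA^1_T\).
\end{lem}

\begin{proof}
Put \(E=F\Lambda_S\). By Proposition \ref{schemes}, \(E\to\bA^1_T\) is an isomorphism on underlying schemes, which we identify. It is then given by a map \(\cM\to\cN\) from the log structure of \(\bA^1_T\) to that of \(E\). This map is an isomorphism over \(\bG_{m,T}\), since \(\Lambda_S\to\bA^1_S\) is one over \(\bG_{m,S}\). From \(\Lambda_S\), the object \(E\) inherits an action \(\mu:\bG_{m,T}\times E\to E\) and power maps \([n]:E\to E\) for \(n\ge1\). As \(\theta\) is multiplicative, their underlying morphisms are \((\lambda,t)\mapsto\lambda t\) and \(t\mapsto t^n\).

We construct a map \(\beta:\cN\to\cM_{\Lambda_T}\) in three steps. Below, \(z\) is an arbitrary geometric point of the zero section, and \(\xi\) is a geometric generic point of the fiber through \(z\), specializing to \(z\).

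\smallskip\noindent
\emph{Step 1. If \(k\in\cN_z\) and \(g=\alpha(k)\) does not vanish at \(\xi\), then \(g\) is a unit times a power of \(t\).}

The morphisms \(\mu\) and \(\pr_2\) agree on the strict closed subscheme \(\{1\}\times E\). Hence \(\mu^*k\) and \(\pr_2^*k\) differ by a unit at \((1,z)\), and so do \(g(\lambda t)\) and \(g(t)\). The completed strict local rings at \(z\) and \((1,z)\) are \(A[[t]]\) and \(A[[\lambda-1]][[t]]\), where \(A\) is the completed strict local ring of \(T\) at the image of \(z\). By \ref{S3}, \(g\) is a unit of \(A[[t]]\) times a polynomial \(w=t^d+\sum_{i<d}a_it^i\), with the \(a_i\) in the maximal ideal. Uniqueness in \ref{S3} over \(A[[\lambda-1]]\) gives \(\lambda^{-d}w(\lambda t)=w(t)\). Thus \(a_i(\lambda^i-\lambda^d)=0\) in the subring \(A[\lambda]\), so \(a_i=0\). Therefore \(g\) and \(t^d\) generate the same ideal in \(A[[t]]\), and by faithful flatness also in the strict local ring at \(z\).

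\smallskip\noindent
\emph{Step 2. Construction of \(\beta\) on groupifications.}

Let \(\cK\subset\cN\) be the subsheaf of sections \(k\) such that, locally, \(\alpha(k)=ut^d\) with \(u\) a unit and \(d\in\bN\). The rule \(k\mapsto u\tau^d\) defines a homomorphism \(\cK\to\cM_{\Lambda_T}\): along the zero section \(u\) and \(d\) are unique, and away from it \(\tau=t\). We now have homomorphisms
\[\cN^{\gp}\longleftarrow\cM^{\gp}\oplus_{\cO^\times}\cK^{\gp}\longrightarrow\cM_{\Lambda_T}^{\gp}.\]
We claim that the left one is an isomorphism. Away from the zero section this is clear, as \(\cK=\cO^\times\) and \(\cN=\cM\) there. At \(z\), put
\[P=\oM_z,\qquad Q=\oN_z,\qquad K=\cK_z/\cO_z^\times.\]
The generization map \(\pi:Q\to\oN_\xi=\oM_\xi=P\) is a retraction of \(P\to Q\). By \ref{L1} and Step 1, it is the quotient by the face \(K\). Hence \(Q^{\gp}=P^{\gp}\oplus K^{\gp}\), which proves the claim. We obtain \(\beta:\cN^{\gp}\to\cM_{\Lambda_T}^{\gp}\), compatible with the maps from \(\cM\).

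\smallskip\noindent
\emph{Step 3. The map \(\beta\) takes \(\cN\) into \(\cM_{\Lambda_T}\).}

It suffices to check this at \(z\) and modulo units. There \(\oM_{\Lambda_T,z}=P\oplus\bN\), and \(\beta\) induces \((\pi,\delta):Q\to P\oplus\bZ\), where \(\delta:Q^{\gp}\to\bZ\) is zero on \(P\) and is the exponent \(d\) on \(K\). We must show that \(\delta\ge0\) on \(Q\).

This holds on \(\pi^{-1}(0)=K\). Choose \(\varphi:P\to\bN\) positive on \(P\setminus\{0\}\). After multiplying \(\varphi\) by a large integer, we have \(\varphi\pi+\delta\ge0\) on a finite set of generators of \(Q\), hence on \(Q\). The endomorphism \([n]^*\) of \(Q\) fixes \(P\), preserves \(K\), and multiplies exponents by \(n\). Thus \(\pi[n]^*=\pi\) and \(\delta[n]^*=n\delta\). For \(q\in Q\), the inequality at \([n]^*q\) reads
\[\varphi(\pi(q))+n\,\delta(q)\ge0\qquad\text{for all }n\ge1.\]
So \(\delta(q)\ge0\).

\smallskip
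Finally, \(\beta\) commutes with \(\alpha\) over \(\bG_{m,T}\), hence everywhere, because \(t\) is not a zero divisor. It therefore defines the required morphism.
\end{proof}

\begin{prop}\label{logline}
There is an isomorphism of monoid objects \(F\Lambda_S\cong\Lambda_T\) over \(\bA^1_T\).
\end{prop}

\begin{proof}
By the uniqueness in Proposition \ref{P1}, the identifications of affine lines attached to \(F\) and \(F^{-1}\) are inverse to each other. So Lemma \ref{compare}, applied to both functors, gives morphisms \(\Lambda_T\to F\Lambda_S\) and \(F\Lambda_S\to\Lambda_T\) over \(\bA^1_T\). By Lemma \ref{rigid} with \(r=1\), the only endomorphism of \(\Lambda_S\) or \(\Lambda_T\) over the affine line is the identity. Hence the two morphisms are mutually inverse. The multiplication transported to \(\Lambda_T\) lifts that of \(\bA^1_T\), so it is the usual one by Lemma \ref{rigid} with \(r=2\).
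\end{proof}

\begin{rem}\label{push}
In the arXiv version of \cite[Lemma 5.3]{Y2}, the log structure of \(\Lambda_T\) is identified with the direct image of that of \(\bG_{m,T}\). In general the direct image is larger. It contains \(m/t\) when \(T\) is the standard log point with generator \(m\), and it contains \(t+\varepsilon\) when \(T=\Spec k[\varepsilon]/(\varepsilon^2)\). Steps 3 and 1 above, respectively, exclude such sections from \(\cN\).
\end{rem}

We can now prove Theorem \ref{A}.

\begin{thm}\label{main}
The equivalence \(F:\cC\isoto\cD\) has the following properties.
\begin{enumerate}
\item There are isomorphisms of log schemes \(\eta_X:X\isoto FX\), functorial in \(X\in\cC\).
\item There is exactly one isomorphism \(\sigma:S\isoto T\) for which \(F\) is isomorphic to composition with \(\sigma\).
\end{enumerate}
\end{thm}

\begin{proof}
(i) Identify \(\underline X\) with \(\underline{FX}\) by Proposition \ref{schemes}. Proposition \ref{logline} gives functorial isomorphisms of monoids
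\[\Gamma(U,\cM_U)=\Hom_{\cC}(U,\Lambda_S)\isoto\Hom_{\cD}(FU,\Lambda_T)=\Gamma(FU,\cM_{FU})\qquad(U\in\cC),\]
compatible with \(\alpha\) and \(\theta\). Let \(U\to X\) be strict and \'etale, with \(U\) affine. Then \(U\in\cC\), and \(FU\to FX\) is strict with the same underlying morphism of schemes. So the display reads \(\cM_X(U)\cong\cM_{FX}(U)\). Such \(U\) form a basis of the \'etale site, and we obtain an isomorphism of log structures, that is, an isomorphism \(\eta_X\). Compatibility with a morphism \(X\to Y\) follows from functoriality of the display for the morphisms \(U\to V\) lying over it, with \(V\) affine and strict \'etale over \(Y\).

(ii) Put \(\sigma=\eta_S\). Functoriality for \(X\to S\) shows that \(\eta_X\) is a morphism over \(T\), where \(X\) is regarded over \(T\) through \(\sigma\). This proves existence.

Suppose that \(\sigma'\) has the same property. Then there are automorphisms \(\psi_X\) of the log schemes \(X\in\cC\), not assumed to be over \(S\), that commute with all morphisms of \(\cC\) and satisfy \(\sigma=\sigma'\psi_S\). The automorphism \(\psi_{\bP^1_S}\) lies over \(\psi_S\) and respects \(0,1,\infty\). By \ref{S2}, its underlying morphism is \(\id_{\bP^1}\times\psi_S\). Hence \(\psi\) fixes the function \(t\) on \(\bA^1_S\) and on \(\Lambda_S\). By Lemma \ref{rigid}, it also fixes \(\tau\). Every global section of \(\cO_X\) or \(\cM_X\) is a pull-back of \(t\) or \(\tau\) along a morphism of \(\cC\), and so is fixed by \(\psi_X\). Letting \(X\) run over the affine strict \'etale log schemes over \(S\), we conclude that \(\psi_S=\id\). Thus \(\sigma=\sigma'\).
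\end{proof}

\begin{cor}\label{lists}
Suppose that \(S\) is nonempty and that \(\bl,\wl\) are subsets of \(\{\mathrm{red,qcpt,qsep,sep}\}\), neither containing both \(\mathrm{qsep}\) and \(\mathrm{sep}\). Then \(S\cong T\) and \(\bl=\wl\).
\end{cor}

\begin{proof}
Identify \(S\) with \(T\) through \(\sigma\). By Theorem \ref{main}, \(\cC\) and \(\cD\) are then the same subcategory. Let \(k\) be a residue field of \(S\), and give \(k\)-schemes the log structure pulled back from \(S\). The scheme \(\Spec k[\varepsilon]/(\varepsilon^2)\) fails only red, and an infinite disjoint union of copies of \(\Spec k\) fails only qcpt. The affine line with doubled origin fails only sep, and \(\Spec k[t_1,t_2,\dots]\) with doubled origin fails exactly sep and qsep. Which of these four objects lie in \(\cC=\cD\) thus determines both \(\bl\) and \(\wl\).
\end{proof}

\end{document}
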